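\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ttn}{{\tt{n}}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calH}{{\mathscr H}}
\newcommand{\calP}{{\mathscr P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bigO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[A direct proof of the edge density correction]{A direct proof of the formula for the edge density $\sqrt n$-correction for two-dimensional Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

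\begin{abstract}
Y.~Ameur has computed the term of order $\sqrt n$ in the 1-point function of a determinantal planar Coulomb gas near the boundary of a simply connected droplet. Earlier derivations for general potentials rest on asymptotics for planar orthogonal polynomials.

This note gives a short proof which needs no orthogonal polynomials, no Laplacian growth and no fluctuation theory. We write down an approximate reproducing kernel in closed form and verify it by Stokes' formula and H\"ormander's estimate. The error term $\bigO(\log^6 n)$ improves to $\bigO(1+t^2)$, where $t$ is the rescaled distance to the boundary.
\end{abstract}

\maketitle

\section{Introduction and main result}

We first fix the setting, which is that of \cite{A}. The potential theoretic facts recalled here can be found in \cite{HM,ST}.

\subsection{Planar Coulomb gas ensembles}
Write $dA=\frac1\pi d^2z$, $\d=\frac12(\d_x-i\d_y)$, $\dbar=\frac12(\d_x+i\d_y)$ and $\Delta=\d\dbar$. Let $Q:\C\to\R\cup\{+\infty\}$ be lower semicontinuous, finite on some open set, and such that
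\begin{equation}\label{growth}
\liminf_{|z|\to\infty}\frac{Q(z)}{2\log|z|}>1.
\end{equation}
The Coulomb gas in the potential $Q$ is the random configuration $\{z_j\}_1^n$ whose law is proportional to
$$\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^ne^{-nQ(z_j)}\,dA(z_j).$$

The droplet $S$ is the support of the equilibrium measure of $Q$. We suppose that $Q$ is $C^2$-smooth near $S$, with $\Delta Q>0$ on $S$. The obstacle function $\check Q$ is the largest subharmonic minorant of $Q$ which is at most $2\log|z|+\bigO(1)$ at infinity. It is $C^{1,1}$-smooth, equal to $Q$ on $S$, harmonic off $S$, and $\check Q(z)=2\log|z|+\bigO(1)$ as $z\to\infty$.

Throughout, we also assume that $Q>\check Q$ off $S$, that $S$ is the closed region bounded by a regular real-analytic Jordan curve $\Gamma$, and that $Q$ is real-analytic near $\Gamma$.

\subsection{Intensity functions}
Let $\calP_n$ be the space of polynomials of degree at most $n-1$. We use the inner product and norm
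$$\langle f,g\rangle=\int_\C f\bar g\,e^{-nQ}\,dA,\qquad \|f\|^2=\langle f,f\rangle,$$
and let $\mathbf K_n(z,w)$ be the reproducing kernel of $\calP_n$. The gas is a determinantal process, whose correlation kernel and 1-point function are
$$K_n(z,w)=\mathbf K_n(z,w)\,e^{-\frac n2(Q(z)+Q(w))},\qquad R_n(z)=K_n(z,z).$$

\subsection{Main result}
Denote by $\nu$ the outward unit normal on $\Gamma$, by $\d_\ttn$ the derivative in that direction, and by $\kappa$ the signed curvature, which is $1$ for the unit circle. Put $L=\log\Delta Q$. Let $L^S$ be the bounded harmonic function in $\C\setminus S$ with boundary values $L$; its normal derivative is taken from the exterior.

\begin{thm}\label{mth}
Fix $M>0$. For $z_0\in\Gamma$ and real $t$ with $|t|\le M\sqrt{\log n}$, put
$$z=z_0+\frac t{\sqrt{2n\Delta Q(z_0)}}\,\nu(z_0).$$
Then, as $n\to\infty$, uniformly in $z_0$ and $t$,
$$R_n(z)=n\Delta Q(z_0)\frac{\erfc t}2+\sqrt{n\Delta Q(z_0)}\,C(z_0;t)+\bigO(1+t^2),$$
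where, with all functions evaluated at $z_0$,
$$C(z_0;t)=\frac{\d_\ttn L}{\sqrt2}\cdot\frac{t\erfc t}2+\frac{e^{-t^2}}{\sqrt{2\pi}}\bigg(\frac{t^2}6(\kappa-\d_\ttn L)-\frac5{12}\d_\ttn L+\frac14\d_\ttn L^S-\frac13\kappa\bigg).$$
\end{thm}

With the larger error term $\bigO(\log^6n)$, this is the main theorem of Ameur \cite[Theorem 1.1]{A}. The elliptic Ginibre case goes back to Lee and Riser \cite{LR}, and the radially symmetric case to Ameur, Charlier and Cronvall \cite{ACC}.

\smallskip

We shall obtain Theorem \ref{mth} by Taylor expanding a formula which holds in a fixed neighbourhood of $\Gamma$. Let $U=\hat\C\setminus S$, and let $\phi$ map $U$ conformally onto $\{|\zeta|>1\}$ with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Choose holomorphic functions $\calQ,\calH$ on $U$ such that $\re\calQ=Q$ and $\re\calH=L/2$ on $\Gamma$. These three functions continue analytically across $\Gamma$. Put
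$$V=\log|\phi|^2+\re\calQ,\qquad F=Q-V,\qquad h=\sqrt{\phi'}\,e^{\calH/2}.$$
By the maximum principle, $V=\check Q$ and $\re\calH=L^S/2$ in $U$. Near $\Gamma$ we define
$$a=\Delta Q,\qquad v=\pm\sqrt{2F},$$
with the plus sign in $U$ and the minus sign in $S$. Finally, we introduce the weighted Szeg\H o kernel $\Sigma$ and its regular part $b$,
\begin{equation}\label{szego}
\Sigma(z,w)=\frac{h(z)\overline{h(w)}}{\phi(z)\overline{\phi(w)}-1},\qquad b(z)=\Sigma(z,z)-\frac{a(z)}{v(z)}.
\end{equation}
Lemma \ref{taylor} will show that $v$ and $b$ are real-analytic across $\Gamma$.

\begin{thm}\label{unif}
There is $\eps>0$ such that, uniformly for $\dist(z,\Gamma)\le\eps$,
$$R_n(z)=n\Delta Q(z)\cdot\frac12\erfc\Big(\sqrt{\tfrac n2}\,v(z)\Big)+\sqrt{\frac n{2\pi}}\;b(z)\,e^{-nv(z)^2/2}+\bigO(1).$$
\end{thm}

For $Q=|z|^2$ one has $b=(|z|^2-1)^{-1}-v^{-1}$, and the formula reduces to the first two terms of Temme's expansion of the incomplete gamma function \cite{T}.

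\smallskip

The proof in \cite{A} starts from the Hedenmalm--Wennman asymptotics for orthogonal polynomials \cite{HW}. Following Charlier \cite{C}, these are summed along the family of growing droplets. The remaining constants are then found from bulk asymptotics and the fluctuation formula of \cite{AHM}. More recently, Byun, Hedenmalm, Wennman and Yoo \cite[Theorem 3.1]{BHWY} obtained a uniform expansion of $R_n$ to higher order, in terms of the error function and the same square root of $F$. Their work also builds on orthogonal polynomials and Laplacian growth. We claim no priority for the form of Theorem \ref{unif}; the contribution here is the proof.

Our strategy is to guess the kernel. The guess is an error function kernel near the diagonal and the Szeg\H o kernel away from it. We check that it nearly reproduces polynomials (Lemma \ref{repro}) and that it is nearly a polynomial (Lemma \ref{poly}). Beyond the properties of $\check Q$ listed above, the only substantial result we quote is H\"ormander's estimate \eqref{horm}.

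\begin{rem}
The two-step scheme is that of Berman, Berndtsson and Sj\"ostrand \cite{BBS} for the bulk; Ross and Singer \cite{RS} adapted it to interfaces with circular symmetry. Solving a $\dbar$-equation by an error function plus Gaussian terms, with a division step along $\Gamma$, is an idea from Hedenmalm's treatment of orthogonal polynomials \cite{H}. Ameur and Cronvall \cite{AC} discovered that $\Sigma$ governs the long range correlations along $\Gamma$. Cronvall and Wennman \cite{CW} proved leading order edge universality without orthogonal polynomials, for more general droplets, using a compactness argument and trial kernels of a different kind.
\end{rem}

\section{Construction and properties of the approximate kernel}

We begin with the computation which produces the coefficients in Theorem \ref{mth}.

\begin{lem}\label{taylor}
The functions $v$ and $b$ are real-analytic near $\Gamma$. For $z_0\in\Gamma$ and small real $x$, with coefficients evaluated at $z_0$,
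\begin{align}
v(z_0+x\nu)&=2\sqrt a\,x\,\Big(1+\tfrac16(\d_\ttn L-\kappa)x+\bigO(x^2)\Big),\label{vexp}\\
b(z_0)&=\sqrt a\,\Big(-\tfrac5{12}\d_\ttn L+\tfrac14\d_\ttn L^S-\tfrac13\kappa\Big).\label{bexp}
\end{align}
\end{lem}

\begin{proof}
Let $s$ be arclength on $\Gamma$. In the real-analytic coordinates $(s,x)$ we have
$$4\Delta=\d_x^2+\frac\kappa{1+\kappa x}\,\d_x+\Big(\frac1{1+\kappa x}\,\d_s\Big)^2.$$
The nonnegative $C^1$-function $Q-\check Q$ vanishes on $\Gamma$ and equals $F$ in $U$, so $F=\bigO(x^2)$. Comparing the terms of order $1$ and $x$ in $\Delta F=\Delta Q$ gives
$$F=2a\,x^2\Big(1+\tfrac13(\d_\ttn L-\kappa)x+\bigO(x^2)\Big).$$
Hence $v$ is real-analytic and \eqref{vexp} holds.

In the same way, the harmonic function $\ell=\log|\phi|$, which vanishes on $\Gamma$, satisfies $\ell=|\phi'(z_0)|\,x\,(1-\frac12\kappa x+\bigO(x^2))$. Also $|\nabla\ell|=\d_x\ell+\bigO(x^2)$. At $z=z_0+x\nu$ we thus have
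\begin{align*}
\Sigma(z,z)=e^{\re\calH}\frac{|\nabla\ell|}{2\sinh\ell}&=\frac{\sqrt{a(z_0)}}{2x}\Big(1+\tfrac12(\d_\ttn L^S-\kappa)x+\bigO(x^2)\Big),\\
\frac{a(z)}{v(z)}&=\frac{\sqrt{a(z_0)}}{2x}\Big(1+\tfrac16(5\d_\ttn L+\kappa)x+\bigO(x^2)\Big).
\end{align*}
The poles cancel in the difference, so $b$ is real-analytic, and \eqref{bexp} follows.
\end{proof}

If $f$ is real-analytic near $\Gamma$, we write $f(z,w)$ for its polarization. This is the function, defined near the diagonal, which is holomorphic in $z$ and $\bar w$ and satisfies $f(z,z)=f(z)$. A letter $f$ without arguments always means $f(z)$. Since $v/(|\phi|^2-1)$ is real-analytic and zero-free, polarization gives
\begin{equation}\label{polar}
|v(z,w)|\asymp|\phi(z)\overline{\phi(w)}-1|,\qquad b(z,w)=\Sigma(z,w)-\frac{a(z,w)}{v(z,w)}.
\end{equation}
For real $f$ we have $f(w,z)=\overline{f(z,w)}$, and Taylor's formula shows that
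$$f(z)+f(w)-2\re f(z,w)=\Delta f(w)|z-w|^2+\bigO(|z-w|^3).$$
So there are $c_0,C_0>0$ such that, for $z,w$ close to $\Gamma$ and to each other,
\begin{align}
2\re F(z,w)&\le F(z)+F(w)-c_0|z-w|^2,\label{dia1}\\
v(z)+v(w)&\le2\re v(z,w)+C_0|z-w|^2.\label{dia2}
\end{align}

We now fix three small numbers $\eta\gg\delta\gg\eps>0$, in this order, depending only on $Q$.

The number $\eta$ defines a collar $N=\{|v|\le2\eta\}$ about $\Gamma$, on which $Q$ is real-analytic and $(v,\arg\phi)$ are smooth coordinates. We take it so thin that $\phi$ is univalent and zero-free, and $\calQ,\calH$ are holomorphic, near $U\cup N$. Choose $\psi_0\in C_0^\infty(-2\eta,2\eta)$ with $0\le\psi_0\le1$ and $\psi_0=1$ on $[-\eta,\eta]$. Put $\psi=\psi_0(v)$ on $N$ and $\psi=0$ elsewhere.

From now on, $w$ is a point with $\dist(w,\Gamma)\le\eps$, and $D$ is the disc $|z-w|<2\delta$. We may assume that $\psi=1$ on $D$, and that \eqref{polar}--\eqref{dia2} hold for $z\in\bar D$. Let $\chi$ be the translate to $w$ of a fixed smooth cut-off function, with support in $D$ and $\chi=1$ for $|z-w|\le\delta$. Since $\eps\ll\delta$,
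\begin{equation}\label{away}
|\phi(z)\overline{\phi(w)}-1|\gtrsim1,\qquad(z\in U\cup N,\ |z-w|\ge\delta).
\end{equation}
Here and below, $n$ is large, and implied constants are independent of $n$ and $w$, as are the various constants $c>0$. We call a smooth function of $z$ \emph{regular} if it does not depend on $n$ and each of its derivatives is bounded uniformly in $w$.

We shall use the entire function
$$E(s)=e^{s^2/2}\int_s^\infty e^{-y^2/2}\,dy=\int_0^\infty e^{-sy-y^2/2}\,dy,$$
which satisfies $E'(s)=sE(s)-1$. Put
$$E_n(z)=E\big(\sqrt n\,v(z,w)\big),\qquad G=\phi^ne^{n\calQ/2},\qquad\lambda=e^{nF(w)/2}\ge1,$$
and note that $|G|^2=e^{nV}$. Up to a constant factor, our approximation to $\mathbf K_n(\cdot,w)$ is $Gk$, where
\begin{equation}\label{trial}
k(z)=n\chi\,a(z,w)E_n(z)+\sqrt n\,\bigg(\psi\,\Sigma(z,w)-\chi\,\frac{a(z,w)}{v(z,w)}\bigg).
\end{equation}
The bracket equals $\chi\,b(z,w)+(\psi-\chi)\Sigma(z,w)$, so it is regular by \eqref{away}. Thus $k$ is smooth and supported in $N$, and it is holomorphic for $|z-w|<\delta$.

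\begin{lem}\label{est}
We have
\begin{gather}
\int_D|E_n|^2e^{-nF}\,dA\lesssim\frac{\lambda^2}n,\label{est1}\\
\Big|E_n(z)-\frac1{\sqrt n\,v(z,w)}\Big|^2e^{-n(\check Q-V)(z)}\lesssim\frac{\lambda^2}{n^3},\qquad(\delta\le|z-w|\le2\delta).\label{est2}
\end{gather}
\end{lem}

\begin{proof}
For $\re s\ge0$ the function $E$ is bounded, and three integrations by parts give $E(s)=1/s+\bigO(|s|^{-3})$. As $E(s)+E(-s)=\sqrt{2\pi}\,e^{s^2/2}$, we have for all $s$
$$E(s)=\sqrt{2\pi}\,e^{s^2/2}\1_{\re s<0}+r(s),\qquad|r(s)|\lesssim\frac1{1+|s|},\qquad\Big|r(s)-\frac1s\Big|\lesssim\frac1{|s|^3}.$$
We take $s=\sqrt n\,v(z,w)$, so that $|e^{s^2/2}|^2=e^{2n\re F(z,w)}$.

By \eqref{dia1}, the exponential term contributes $\lesssim\lambda^2\int e^{-c_0n|z-w|^2}dA\lesssim\lambda^2/n$ to \eqref{est1}. Put $\theta=\arg(\phi(z)\overline{\phi(w)})$. Then $|v(z,w)|\gtrsim|\theta|$ by \eqref{polar}, so the term $r$ contributes at most a constant times
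$$\iint_{\R^2}\frac{e^{-nv^2/2}}{1+n\theta^2}\,dv\,d\theta\lesssim\frac1n.$$

In \eqref{est2} we have $|s|\gtrsim\sqrt n$ by \eqref{polar} and \eqref{away}, while $\check Q-V=F\1_S\ge0$. So $r(s)-1/s$ contributes $\bigO(n^{-3})$. The exponential term is present only if $\re v(z,w)<0$, and we claim that in this case
$$F(z)\le(\check Q-V)(z)+\tfrac12c_0\delta^2.$$
This is clear if $z\in S$. Otherwise \eqref{dia2} gives $0<v(z)\le|v(w)|+4C_0\delta^2$. Hence $F(z)\le v(w)^2+16C_0^2\delta^4\le\frac12c_0\delta^2$, since $\delta$ is small and $\eps\ll\delta$. By the claim and \eqref{dia1}, the exponential term contributes $\bigO(\lambda^2e^{-c_0\delta^2n/2})$.
\end{proof}

We also need a standard pointwise bound. Let $f$ be holomorphic in a disc $|\zeta-z|<n^{-1/2}$ contained in $N$, and put $A=\max_N\Delta Q$. Then $|f(\zeta)|^2e^{-nQ(\zeta)+An|\zeta-z|^2}$ is logarithmically subharmonic in the disc, and the mean value inequality gives
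\begin{equation}\label{point}
|f(z)|\,e^{-nQ(z)/2}\lesssim\sqrt n\,\|f\|.
\end{equation}

The next lemma is the main step.

\begin{lem}\label{repro}
For every $p\in\calP_n$,
$$\Big|\sqrt{2\pi}\,\frac{p(w)}{G(w)}-\langle p,Gk\rangle\Big|\lesssim\frac\lambda{\sqrt n}\,\|p\|.$$
\end{lem}

\begin{proof}
The function $g=p/G$ is holomorphic on $U\cup N$ and $\bigO(1/z)$ at infinity. Moreover,
$$\int_N|g|^2e^{-nF}\,dA\le\|p\|^2,\qquad\langle p,Gk\rangle=\int_Ng\,\bar k\,e^{-nF}\,dA.$$
We shall construct a function $u$, with a simple pole at $w$, for which $-\dbar u$ is close to $\bar ke^{-nF}$.

For $f=a,v,F$ write $\tilde f(z)=f(w,z)$. These functions are antiholomorphic in $D$, and $\overline{E_n}=E(\sqrt n\,\tilde v)$. Define two Cauchy-type kernels, on $D$ and on $U\cup N$ respectively, by
$$\alpha=\frac{\tilde a}{\dbar F-\dbar\tilde F},\qquad\beta(z)=\frac{h(w)}{h(z)}\,\frac{\phi'(z)}{\phi(z)-\phi(w)}.$$
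Taylor expansion in the first variable gives
$$\dbar F-\dbar\tilde F=(\dbar F)(z,z)-(\dbar F)(w,z)=(z-w)\big(\tilde a+(z-w)m\big)$$
with $m$ regular. Since $\delta$ is small, the last factor is bounded away from zero in $D$. Therefore $\alpha-\frac1{z-w}$ is regular in $D$. Likewise, $\beta-\frac1{z-w}$ is regular in $N$, and $\beta=\bigO(1/z)$ at infinity.

On $\Gamma\setminus\{w\}$ these kernels satisfy, where defined,
\begin{equation}\label{bdry}
\alpha\,\dbar\tilde v=-\frac{\tilde a}{\tilde v},\qquad\beta\,\dbar v=-\overline{\Sigma(z,w)}.
\end{equation}
The first identity holds because $\dbar F=0$ on $\Gamma$, while $\dbar\tilde F=\tilde v\,\dbar\tilde v$. The second is the classical relation between the Garabedian and Szeg\H o kernels. To check it, note that on $\Gamma$ we have $\dbar v=\sqrt a\,\nu$, $\phi'\nu=\phi|\phi'|$ and $|h|^2=\sqrt a\,|\phi'|$. Thus $\phi'\dbar v=\phi|h|^2$, and it remains to use $\bar\phi=1/\phi$.

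Now put
$$u=\chi\,\alpha\,e^{-nF}\,\overline{E_n}+\beta\,\Theta,\qquad\Theta(z)=\sqrt n\int_{-\infty}^{v(z)}\psi_0(y)\,e^{-ny^2/2}\,dy,$$
where $\Theta$ is continued smoothly by $0$ in $S\setminus N$ and by a constant in $U\setminus N$. Then $u$ is smooth in $\C\setminus\{w\}$, zero in $S\setminus N$, and holomorphic in $U\setminus N$. As $z\to w$ we have $u=c_n/(z-w)+\bigO_n(1)$, where
$$c_n=\sqrt n\int_{v(w)}^\infty e^{-ny^2/2}\,dy+\Theta(w)=\sqrt{2\pi}+\bigO(e^{-cn}).$$

The equation $E'=sE-1$ and the definition of $\Theta$ give
$$\dbar\big(e^{-nF}\overline{E_n}\big)=-e^{-nF}\big(n(\dbar F-\dbar\tilde F)\overline{E_n}+\sqrt n\,\dbar\tilde v\big),\qquad\dbar\Theta=\sqrt n\,\psi\,e^{-nF}\,\dbar v.$$
Comparing with \eqref{trial}, we obtain on $N\setminus\{w\}$ the exact identity
\begin{equation}\label{key}
-e^{nF}\,\dbar u=\bar k+\sqrt n\,\rho-\dbar(\chi\alpha)\,\overline{E_n},
\end{equation}
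where
$$\rho=\Big(\chi\,\alpha\,\dbar\tilde v-\psi\,\beta\,\dbar v\Big)-\Big(\psi\,\overline{\Sigma(z,w)}-\chi\,\frac{\tilde a}{\tilde v}\Big).$$
The second bracket is regular, as noted after \eqref{trial}. So is the first, since near $w$ it differs by a regular function from the divided difference
$$\frac{(\dbar v)(w,z)-(\dbar v)(z,z)}{z-w}.$$
By \eqref{bdry}, $\rho$ vanishes on $\Gamma$. Since $\dbar F=v\,\dbar v$ and $\dbar v\ne0$ on $N$, we can write $\rho=\gamma\,\dbar F$, with $\gamma$ regular and supported in the interior of $N$.

As $gu=\bigO(z^{-2})$ at infinity, Stokes' formula gives $c_ng(w)=-\int_Ng\,\dbar u\,dA$. We insert \eqref{key} and integrate the term $\rho\,e^{-nF}=-\frac1n\gamma\,\dbar(e^{-nF})$ by parts, to get
$$c_ng(w)-\langle p,Gk\rangle=\int_Ng\,\Big(\frac{\dbar\gamma}{\sqrt n}-\dbar(\chi\alpha)\,\overline{E_n}\Big)e^{-nF}\,dA.$$
The functions $\dbar\gamma$ and $\dbar(\chi\alpha)$ are uniformly bounded off $w$, and $F\ge0$. By the Cauchy--Schwarz inequality and \eqref{est1}, the right hand side is $\bigO(\lambda n^{-1/2}\|p\|)$. Finally, $|g(w)|\lesssim\lambda\sqrt n\,\|p\|$ by \eqref{point}, so $c_n$ may be replaced by $\sqrt{2\pi}$.
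\end{proof}

We recall H\"ormander's estimate \cite[Theorem 4.4.2]{Ho} in one variable. If $\varphi$ is subharmonic on $\C$ and $f\in L^2(e^{-\varphi}dA)$, then the equation $\dbar\omega=f$ has a solution with
\begin{equation}\label{horm}
\int_\C|\omega|^2\frac{e^{-\varphi}}{(1+|z|^2)^2}\,dA\le\int_\C|f|^2e^{-\varphi}\,dA.
\end{equation}

\begin{lem}\label{poly}
There is $q\in\calP_n$ with $\|q-Gk\|\lesssim\lambda/\sqrt n$.
\end{lem}

\begin{proof}
We first undo the exterior cut-off by putting $k_1=k+\sqrt n\,(1-\psi)\1_U\,\Sigma(\cdot,w)$. Then $Gk_1$ is smooth on $\C$, and it is $\bigO(z^{n-1})$ at infinity. The function $Q-\check Q$ is lower semicontinuous and positive off $S$. Together with \eqref{growth}, this gives
\begin{equation}\label{gap}
(Q-\check Q)(z)\ge c\log(2+|z|),\qquad(z\in U,\ z\notin\{|v|<\eta\}).
\end{equation}
Since $|G|^2=e^{n\check Q}$ in $U$, it follows that $\|Gk_1-Gk\|\lesssim e^{-cn}$.

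Only the cut-off functions contribute to $\dbar k_1$:
$$\dbar k_1=n\,a(z,w)\Big(E_n-\frac1{\sqrt n\,v(z,w)}\Big)\dbar\chi+\sqrt n\,\Sigma(z,w)\,\1_S\,\dbar\psi.$$
On the support of the last term we have $\check Q-V=F\ge\eta^2/2$. Hence \eqref{est2} gives
$$\int_\C|\dbar(Gk_1)|^2e^{-n\check Q}\,dA=\int_N|\dbar k_1|^2e^{-n(\check Q-V)}\,dA\lesssim\frac{\lambda^2}n.$$
We apply \eqref{horm} with $\varphi=(n-1)\check Q$. As $\check Q$ is bounded on $N$, we obtain $\omega$ with $\dbar\omega=\dbar(Gk_1)$ and
$$\int_\C|\omega|^2\frac{e^{-(n-1)\check Q}}{(1+|z|^2)^2}\,dA\lesssim\frac{\lambda^2}n.$$
By \eqref{gap} and $Q\ge\check Q$, the weight in this integral is $\gtrsim e^{-nQ}$ for large $n$. Thus $\|\omega\|\lesssim\lambda/\sqrt n$. The function $q=Gk_1-\omega$ is entire and satisfies $\int_{|z|>1}|q|^2|z|^{-2n-2}\,dA<\infty$, so it belongs to $\calP_n$.
\end{proof}

\section{Proof of the main result}

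\begin{proof}[Proof of Theorem \ref{unif}]
The polynomial $P=\sqrt{2\pi}\,\mathbf K_n(\cdot,w)/\overline{G(w)}$ satisfies $\langle p,P\rangle=\sqrt{2\pi}\,p(w)/G(w)$ for all $p\in\calP_n$. By Lemmas \ref{repro} and \ref{poly},
$$|\langle p,P-q\rangle|\lesssim\lambda n^{-1/2}\|p\|,\qquad(p\in\calP_n).$$
Taking $p=P-q$ and using Lemma \ref{poly} again, we find that $\|P-Gk\|\lesssim\lambda n^{-1/2}$. The function $P-Gk$ is holomorphic for $|z-w|<\delta$, so \eqref{point} yields
$$|P(z)-G(z)k(z)|\,e^{-nQ(z)/2}\lesssim\lambda,\qquad(|z-w|\le\delta/2).$$
We multiply by $\overline{G(w)}e^{-nQ(w)/2}$, which has modulus $1/\lambda$. For the same $z$, this gives
\begin{equation}\label{kernel}
\begin{aligned}
K_n(z,w)={}&\frac{G(z)\overline{G(w)}}{\sqrt{2\pi}}\,e^{-\frac n2(Q(z)+Q(w))}\\
&\times\Big(n\,a(z,w)\,E\big(\sqrt n\,v(z,w)\big)+\sqrt n\,b(z,w)\Big)+\bigO(1).
\end{aligned}
\end{equation}
Now set $z=w$, and use $|G|^2e^{-nQ}=e^{-nv^2/2}$ and $e^{-s^2/2}E(s)=\sqrt{\pi/2}\,\erfc(s/\sqrt2)$.
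\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
Write $a_0=\Delta Q(z_0)$ and $T=\sqrt{n/2}\,v(z)$. By \eqref{vexp} with $x=t/\sqrt{2na_0}$,
$$T=t+\frac{(\d_\ttn L-\kappa)\,t^2}{6\sqrt{2na_0}}+\bigO\Big(\frac{|t|^3}n\Big).$$
Since $|t|^3/\sqrt n\to0$, we have $e^{-y^2}\lesssim e^{-t^2}$ for $y$ between $t$ and $T$. This factor absorbs all powers of $t$ in the first two of the following Taylor expansions:
\begin{align*}
\frac{\erfc T}2&=\frac{\erfc t}2+\frac1{\sqrt{na_0}}\cdot\frac{t^2}6(\kappa-\d_\ttn L)\frac{e^{-t^2}}{\sqrt{2\pi}}+\bigO(n^{-1}),\\
b(z)\,e^{-T^2}&=b(z_0)\,e^{-t^2}+\bigO(n^{-1/2}),\\
n\Delta Q(z)&=na_0+\sqrt{na_0}\,\frac{\d_\ttn L}{\sqrt2}\,t+\bigO(t^2).
\end{align*}
Inserting them in Theorem \ref{unif}, we get
\begin{align*}
R_n(z)=na_0\frac{\erfc t}2&+\sqrt{na_0}\,\bigg[\frac{\d_\ttn L}{\sqrt2}\cdot\frac{t\erfc t}2+\frac{e^{-t^2}}{\sqrt{2\pi}}\Big(\frac{t^2}6(\kappa-\d_\ttn L)+\frac{b(z_0)}{\sqrt{a_0}}\Big)\bigg]\\
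&+\bigO(1+t^2).
\end{align*}
By \eqref{bexp}, the square bracket equals $C(z_0;t)$. All estimates are uniform in $z_0\in\Gamma$.
\end{proof}

\begin{rem}
Formula \eqref{kernel} also determines the subleading kernel off the diagonal, which was left open for general potentials in \cite{A}.
\end{rem}

\end{document}
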